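\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\xN}{\boldsymbol{x}_{N}}
\DeclareMathOperator{\wce}{wce}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The spherical ensemble and monotonicity]{The spherical ensemble, quasi-Monte-Carlo designs and monotonicity in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman proved that $N$ points drawn from the spherical ensemble form, with overwhelming probability and up to a logarithmic factor, a quasi-Monte-Carlo design for every smoothness parameter $s\in]1,2]$. His proof rests on a determinantal Moser-Trudinger inequality coming from K\"ahler geometry. We give an elementary and self-contained proof, with explicit constants. The main observation is that the logarithmic moment generating function of a centered linear statistic is concave, and therefore non-decreasing, in the number of particles. This follows from the arithmetic-geometric mean inequality for a single matrix.
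\end{abstract}

\maketitle

\section{Introduction}

Why do the points of the spherical ensemble make such good nodes for numerical integration? For one fixed smooth function, a variance computation shows that the error is of order $1/N$. Berman \cite{B} proved that, at the cost of a factor $(\log N)^{1/2}$, this rate holds uniformly over the unit ball of the Sobolev space $H^{2}$, with Gaussian tails. The difficult ingredient in his argument is a bound on exponential moments which is valid for all test functions and all $N$. We show that these moments increase with $N$. They can thus be estimated in the limit $N\to\infty$, with the test function held fixed, and there a Taylor expansion is enough.

\subsection{Background}

Let $X$ be the unit sphere in $\R^{3}$, with uniform probability measure $d\sigma$, area form $dV=4\pi\,d\sigma$ and non-negative Laplacian $\Delta$. For $s>1$ the \emph{worst-case error} of a configuration $\xN=(x_{1},\dots,x_{N})\in X^{N}$ is
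\[
\wce(\xN;s):=\sup\left\{ \Big|\frac{1}{N}\sum_{i=1}^{N}f(x_{i})-\int_{X}f\,d\sigma\Big|:\ \int_{X}|\Delta^{s/2}f|^{2}dV\leq1\right\} .
\]
This is the normalization of \cite{B}. The error is always at least a positive constant times $N^{-s/2}$ (see \cite{BCCGST}). Sequences of configurations attaining this order are the \emph{quasi-Monte-Carlo designs} of Brauchart-Saff-Sloan-Womersley \cite{BSSW}.

\subsection{Main results for the spherical ensemble}

The \emph{spherical ensemble} with $N$ particles is the probability measure
\[
d\P_{N}:=\frac{1}{Z_{N}}\prod_{i<j}|x_{i}-x_{j}|^{2}\,d\sigma^{\otimes N}
\]
on $X^{N}$. Its expectation is denoted by $\E_{N}$. We prove Berman's theorem in the following form.

\begin{thm}\label{thm:main}
For all $N\geq2$ and $R>0$,
\[
\P_{N}\left(\wce(\xN;2)\leq R\frac{(\log N)^{1/2}}{N}\right)\geq1-\frac{4N}{N^{\pi R^{2}}}.
\]
Moreover, for $s\in]1,2]$ and $C(s):=\pi^{-1}\big(64/(s-1)\big)^{2/s}$,
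\[
\P_{N}\left(\wce(\xN;s)\leq R^{s/2}\frac{(\log N)^{s/4}}{N^{s/2}}\right)\geq1-\frac{4N}{N^{R^{2}/C(s)}}.
\]
\end{thm}

Since $4N\leq N^{3}$, this contains both parts of \cite[Thm 1.1]{B}, with the constant $C=3$ there and with no restriction on $R$. It will be deduced from a moment bound at the critical smoothness $s=2$.

\begin{thm}\label{thm:moment}
For all $N\geq1$,
\[
\E_{N}\left(e^{\pi N^{2}\wce(\xN;2)^{2}}\right)\leq4N.
\]
\end{thm}

The moment bound comes, in turn, from the next result. For a smooth real function $u$ on $X$ write
\[
Y_{N}(u):=\sum_{i=1}^{N}u(x_{i})-N\int_{X}u\,d\sigma,\qquad G_{N}(u):=\log\E_{N}\big(e^{Y_{N}(u)}\big),
\]
and put $\|\nabla u\|^{2}:=\int_{X}|\nabla u|^{2}d\sigma$.

\begin{thm}\label{thm:monotone}
For every smooth real function $u$ the sequence $N\mapsto G_{N}(u)$ is concave, and
\[
0\leq G_{1}(u)\leq G_{2}(u)\leq G_{3}(u)\leq\dots\leq\|\nabla u\|^{2}.
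\]
\end{thm}

Section \ref{sec:optimal} is not needed for these three theorems. There we improve the last bound to $\frac{1}{2}\|\nabla u\|^{2}$, and recover the explicit numerical estimate of \cite{B} as well as its results for $s>2$.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Up to normalization, $e^{G_{n}(u)}$ is the Gram determinant of $1,z,\dots,z^{n-1}$ in a weighted $L^{2}$-space. We twice bound a determinant by a trace. In Step 1 this is done for the map $(p,q)\mapsto p+zq$ on pairs of polynomials, and gives $G_{n+1}+G_{n-1}\leq2G_{n}$. A non-negative concave sequence cannot decrease, so only large $n$ matter. In Step 2 it is done for the product of the Gram matrices of $u$ and $-u$, and gives
\[
G_{n}(u)+G_{n}(-u)\leq\|\nabla u\|^{2}+O(1/n).
\]
In Step 3 we average over a Gaussian random function $u$. This controls the spherical harmonics of degree less than $N$, and those of higher degree contribute at most $O(1/N)$ to $\wce(\xN;2)$ for any configuration. A deterministic comparison then handles $s<2$. Beyond linear algebra and calculus, only textbook facts about spherical harmonics are used.

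\subsection{Comparison with previous results}

\subsubsection{Exponential moments}

The proof in \cite{B} quotes the inequality
\begin{equation}\label{eq:MT}
G_{N}(u)\leq\frac{N}{N+1}\cdot\frac{1}{2}\|\nabla u\|^{2}
\end{equation}
of \cite{B09,B12}, which sharpens earlier results of Gillet-Soul\'e \cite{GS} and Fang \cite{F}. It is proved there using weak geodesics in the space of K\"ahler metrics, Berndtsson's positivity theorem for direct image bundles (or H\"ormander's $\bar{\partial}$-estimate) and plurisubharmonic envelopes. Steps 1 and 2 replace all of this. They do not give the factor $N/(N+1)$, which is discarded in \cite{B}.

The limit of $G_{N}(u)$ for fixed $u$ corresponds to the central limit theorem of Rider-Vir\'ag \cite{RV}; see \cite{KL} for recent asymptotics allowing singular $u$. Breuer-Duits \cite{BD} bound exponential moments for general determinantal projection processes in terms of the variance, but only for test functions of small supremum norm. None of these results is used here.

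The model for our argument is the unit circle, where the analogous sequence is non-decreasing by a classical argument going back to Szeg\H{o} (see \cite{J} and the discussion in \cite{B12}). We have not found the concavity or the monotonicity on the sphere in the literature. Pairing the symbols $e^{u}$ and $e^{-u}$, as in Step 2, is familiar from Widom's form of the strong Szeg\H{o} theorem \cite{W}.

\subsubsection{Passing to the worst-case error}

The Gaussian averaging in Step 3 is the Hubbard-Stratonovich transformation, and it serves the same purpose in \cite{B}. There it is applied in $H^{-(2+\epsilon)}$. One then estimates a Fredholm determinant and returns to $s=2$ by a comparison of Sobolev norms, with $\epsilon=1/\log N$. Truncating at degree $N$ avoids these steps.

The comparison needed for $s<2$, Lemma \ref{lem:compare}, is a form of \cite[Lemma 26]{BSSW}; see also \cite{BCCGST}. We follow the same idea of comparing a positive kernel at two scales. However, in place of the heat kernel, for which \cite{B} appeals to the Li-Yau inequality, we use a polynomial kernel for which the comparison is immediate.

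\section{Spectral preparations}

\subsection{Sobolev norms and spherical harmonics}

Let $f_{l,j}$, for $l\geq0$ and $1\leq j\leq2l+1$, be real spherical harmonics forming an orthonormal basis of $L^{2}(d\sigma)$. They satisfy
\[
\Delta f_{l,j}=\lambda_{l}f_{l,j},\qquad\lambda_{l}:=l(l+1),\qquad\sum_{j}f_{l,j}(x)f_{l,j}(y)=(2l+1)P_{l}(x\cdot y),
\]
where $P_{l}$ is the Legendre polynomial, with $P_{l}(1)=1$. Given $\xN$, set
\[
a_{l}:=\sum_{j}\Big(\frac{1}{N}\sum_{i=1}^{N}f_{l,j}(x_{i})\Big)^{2},\qquad W_{s}:=\Big(\sum_{l\geq1}\lambda_{l}^{-s}a_{l}\Big)^{1/2}.
\]
By duality $W_{s}^{2}=4\pi\wce(\xN;s)^{2}$, and by the Cauchy-Schwarz inequality $a_{l}\leq2l+1$. Hence, for every integer $L\geq1$,
\begin{equation}\label{eq:tail}
\sum_{l\geq L}\frac{a_{l}}{\lambda_{l}^{2}}\leq\sum_{l\geq L}\frac{2l+1}{\lambda_{l}^{2}}=\sum_{l\geq L}\Big(\frac{1}{l^{2}}-\frac{1}{(l+1)^{2}}\Big)=\frac{1}{L^{2}}.
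\end{equation}

\subsection{The Berezin kernel}

For $x,y\in X$ and $n\geq1$ put
\[
\tau:=\frac{1+x\cdot y}{2}=1-\frac{|x-y|^{2}}{4},\qquad B_{n}(x,y):=n\tau^{n-1}.
\]
For fixed $x$, the variable $\tau$ is uniformly distributed on $[0,1]$ under $d\sigma(y)$, by Archimedes' theorem. Double integrals below are taken with respect to $d\sigma(x)d\sigma(y)$. The eigenvalues of $B_{n}$ are classical (see \cite{Bz} or \cite[Lemma 4.4]{CGX}), and we include their computation.

\begin{lem}\label{lem:kernel}
We have $B_{n}(x,y)=\sum_{l,j}b_{n,l}f_{l,j}(x)f_{l,j}(y)$, a finite sum, where
\[
\max\{0,1-\lambda_{l}/n\}\leq b_{n,l}\leq e^{-\lambda_{l}/n}.
\]
In particular $b_{n,0}=1$ and, for smooth real $u$,
\begin{equation}\label{eq:dirichlet}
\frac{n}{2}\iint B_{n}(x,y)\big(u(x)-u(y)\big)^{2}\leq\|\nabla u\|^{2}.
\end{equation}
\end{lem}

\begin{proof}
Expanding in Legendre polynomials gives $b_{n,l}=n\int_{0}^{1}\tau^{n-1}P_{l}(2\tau-1)d\tau$. For $l\geq n$ this vanishes, and the bounds hold since $\lambda_{l}\geq n$. For $l<n$, insert Rodrigues' formula $P_{l}(2\tau-1)=\frac{1}{l!}\frac{d^{l}}{d\tau^{l}}(\tau^{2}-\tau)^{l}$ and integrate by parts $l$ times:
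\[
b_{n,l}=n\binom{n-1}{l}\int_{0}^{1}\tau^{n-1}(1-\tau)^{l}d\tau=\prod_{i=1}^{l}\frac{1-i/n}{1+i/n}.
\]
The bounds follow from $1-2t\leq\frac{1-t}{1+t}\leq e^{-2t}$ on $[0,1]$ and $\sum_{i\leq l}2i=\lambda_{l}$. Finally, if $u=\sum u_{l,j}f_{l,j}$, the left side of \eqref{eq:dirichlet} equals $\sum n(1-b_{n,l})u_{l,j}^{2}$ and the right side equals $\sum\lambda_{l}u_{l,j}^{2}$.
\end{proof}

\begin{lem}\label{lem:compare}
For every configuration $\xN$ and every $s\in]1,2]$,
\[
\wce(\xN;s)^{2}\leq\frac{64}{s-1}\wce(\xN;2)^{s}.
\]
\end{lem}

\begin{proof}
Consider
\[
g(n):=\frac{1}{N^{2}}\sum_{i,i'}B_{n}(x_{i},x_{i'})=1+\sum_{l\geq1}b_{n,l}a_{l}.
\]
Since $0\leq\tau\leq1$, the ratio $g(n)/n$ is non-increasing. We have $W_{2}\leq1$ by \eqref{eq:tail}, and $W_{2}>0$ since $d\sigma$ has no atoms. So the integer $m:=\lceil1/W_{2}\rceil$ satisfies $1\leq mW_{2}\leq2$. From $b_{m,l}\leq e^{-\lambda_{l}/m}\leq m^{2}/\lambda_{l}^{2}$ we get $g(m)\leq1+m^{2}W_{2}^{2}\leq5$.

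Given $r\geq m$, take $n:=\lceil2r\rceil\leq3r$. Then $b_{n,l}\geq1/2$ whenever $\lambda_{l}\leq r$, so
\[
\sum_{0<\lambda_{l}\leq r}a_{l}\leq2g(n)\leq\frac{2n}{m}g(m)\leq\frac{30r}{m}.
\]
Split the sum defining $W_{s}^{2}$ at $\lambda_{l}=m$, and write $\lambda_{l}^{-s}=s\int_{\lambda_{l}}^{\infty}r^{-s-1}dr$ when $\lambda_{l}>m$. This gives
\[
W_{s}^{2}\leq m^{2-s}W_{2}^{2}+s\int_{m}^{\infty}\frac{30r}{m}\,r^{-s-1}dr\leq\Big(4+\frac{30s}{s-1}\Big)m^{-s}\leq\frac{64}{s-1}W_{2}^{s}.
\]
The lemma follows, since $(4\pi)^{s/2}\leq4\pi$.
\end{proof}

\section{Proofs of the main results}

Fix a smooth real function $u$ and a stereographic coordinate $z$ on $X$. If $x,y$ have coordinates $z,w$, then
\begin{equation}\label{eq:stereo}
\frac{|x-y|^{2}}{4}=\frac{|z-w|^{2}}{(1+|z|^{2})(1+|w|^{2})},\qquad\tau=\frac{|1+z\bar{w}|^{2}}{(1+|z|^{2})(1+|w|^{2})}.
\end{equation}
Let $\HH_{n}$ be the space of complex polynomials of degree less than $n$, with the Hilbert norm
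\[
\|p\|_{n}^{2}:=\int_{X}\frac{|p(z)|^{2}}{(1+|z|^{2})^{n-1}}\,e^{u}d\sigma,
\]
and let $D_{n}(u)$ be the Gram determinant of $1,z,\dots,z^{n-1}$ in $\HH_{n}$. By \eqref{eq:stereo} and Vandermonde's formula, the density of $\P_{n}$ is proportional to $|\det(z_{i}^{j-1})|^{2}\prod_{i}(1+|z_{i}|^{2})^{1-n}$. Expanding the determinant and its conjugate shows that the integral of this expression against $\prod_{i}e^{u(x_{i})}d\sigma(x_{i})$ is $n!\,D_{n}(u)$ (the Heine-Andr\'eief identity). Thus
\begin{equation}\label{eq:heine}
G_{n}(u)=\log\frac{D_{n}(u)}{D_{n}(0)}-n\int_{X}u\,d\sigma.
\end{equation}
When $u=0$ the monomials are orthogonal. As $t=1/(1+|z|^{2})$ is uniformly distributed on $[0,1]$, we have in that case
\begin{equation}\label{eq:monomials}
\|z^{j}\|_{n}^{2}=\int_{0}^{1}(1-t)^{j}t^{n-1-j}dt=\frac{j!\,(n-1-j)!}{n!},\qquad D_{n}(0)=\frac{\prod_{j=0}^{n-1}(j!)^{2}}{(n!)^{n}}.
\end{equation}

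\subsection*{Step 1: $G_{n}(u)$ is concave and non-decreasing in $n$}

\begin{prop}\label{prop:concave}
For $n\geq2$,
\[
\frac{D_{n+1}(u)D_{n-1}(u)}{D_{n}(u)^{2}}\leq\Big(\frac{n}{n+1}\Big)^{n+1},
\]
with equality when $u=0$.
\end{prop}

\begin{proof}
Directly from the definition of the norms,
\begin{equation}\label{eq:pyth}
\|p\|_{k+1}^{2}+\|zp\|_{k+1}^{2}=\|p\|_{k}^{2}\qquad(p\in\HH_{k}).
\end{equation}
Consider the surjective linear map
\[
M:\HH_{n}\oplus\HH_{n}\to\HH_{n+1},\qquad M(p,q):=p+zq.
\]
If $p_{1},\dots,p_{n}$ is an orthonormal basis of $\HH_{n}$, then \eqref{eq:pyth} gives
\[
\Tr MM^{*}=\sum_{i=1}^{n}\big(\|p_{i}\|_{n+1}^{2}+\|zp_{i}\|_{n+1}^{2}\big)=n.
\]

To compute the determinant of $MM^{*}$, use the following basis of $\HH_{n}\oplus\HH_{n}$:
\[
(-z^{j+1},z^{j})\quad(0\leq j\leq n-2),\qquad(z^{j},0)\quad(0\leq j\leq n-1),\qquad(0,z^{n-1}).
\]
It arises from the monomial basis by a triangular change with unit diagonal, so its Gram determinant is $D_{n}(u)^{2}$. The first $n-1$ vectors span $\ker M$. Their Gram determinant is $D_{n-1}(u)$, because $r\mapsto(-zr,r)$ is an isometry on $\HH_{n-1}$, again by \eqref{eq:pyth}. Hence the orthogonal projections of the other $n+1$ vectors onto $(\ker M)^{\perp}$ have Gram determinant $D_{n}(u)^{2}/D_{n-1}(u)$. The map $M$ sends these projections to $1,z,\dots,z^{n}$, whose Gram determinant is $D_{n+1}(u)$. Therefore
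\[
\det MM^{*}=\frac{D_{n+1}(u)D_{n-1}(u)}{D_{n}(u)^{2}}.
\]
The asserted bound is now the arithmetic-geometric mean inequality for the $n+1$ eigenvalues of $MM^{*}$. For $u=0$, formula \eqref{eq:monomials} shows that the ratio equals
\[
\frac{n^{2}\,(n!)^{2n}}{((n+1)!)^{n+1}((n-1)!)^{n-1}}=\Big(\frac{n}{n+1}\Big)^{n+1}.\qedhere
\]
\end{proof}

By \eqref{eq:heine}, the proposition says that $G_{n+1}(u)+G_{n-1}(u)\leq2G_{n}(u)$. Rotation invariance gives $\E_{n}Y_{n}(u)=0$, so $G_{n}(u)\geq0$ by Jensen's inequality. A concave sequence with one negative increment tends to $-\infty$. Consequently
\begin{equation}\label{eq:monotone}
0\leq G_{N}(u)\leq G_{n}(u)\qquad(1\leq N\leq n).
\end{equation}

\subsection*{Step 2: Bounding $G_{n}(u)$ as $n\to\infty$}

By \eqref{eq:monomials}, the functions
\[
\phi_{j}:=\Big(n\binom{n-1}{j}\Big)^{1/2}\frac{z^{j}}{(1+|z|^{2})^{(n-1)/2}}\qquad(0\leq j\leq n-1)
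\]
are orthonormal in $L^{2}(d\sigma)$. Put $K(x,y):=\sum_{j}\phi_{j}(x)\overline{\phi_{j}(y)}$. The binomial theorem and \eqref{eq:stereo} give $|K|^{2}=nB_{n}$. The $n\times n$ matrices $T(f):=\big(\int f\,\overline{\phi_{i}}\phi_{j}\,d\sigma\big)_{i,j}$ are positive definite for $f>0$, and they satisfy
\[
\det T(e^{u})=\frac{D_{n}(u)}{D_{n}(0)},\qquad\Tr\big(T(f_{1})T(f_{2})\big)=\iint|K(x,y)|^{2}f_{1}(x)f_{2}(y).
\]
A product $A$ of two positive definite matrices has positive eigenvalues, so $\log\det A\leq\Tr A-n$. Using \eqref{eq:heine} and symmetrizing in $x$ and $y$, we obtain
\[
G_{n}(u)+G_{n}(-u)=\log\det\big(T(e^{u})T(e^{-u})\big)\leq n\iint B_{n}(x,y)\Big(\cosh\big(u(x)-u(y)\big)-1\Big).
\]
Since $u$ is Lipschitz and $|x-y|^{2}=4(1-\tau)$, there is a constant $C_{u}$, independent of $n$, such that
\[
\cosh\big(u(x)-u(y)\big)-1\leq\tfrac{1}{2}\big(u(x)-u(y)\big)^{2}+C_{u}(1-\tau)^{2}.
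\]
Now $G_{n}(-u)\geq0$ and \eqref{eq:dirichlet} yield
\[
G_{n}(u)\leq\|\nabla u\|^{2}+C_{u}n^{2}\int_{0}^{1}\tau^{n-1}(1-\tau)^{2}d\tau\leq\|\nabla u\|^{2}+\frac{2C_{u}}{n}.
\]
Letting $n\to\infty$ in \eqref{eq:monotone} completes the proof of Theorem \ref{thm:monotone}.\qed

\subsection*{Step 3: Averaging over a Gaussian test function}

\begin{lem}\label{lem:gauss}
Let $\kappa>0$ and suppose that $G_{N}(u)\leq\kappa\|\nabla u\|^{2}$ for all smooth real $u$. Then, for any numbers $c_{l}\in[0,1[$,
\[
\E_{N}\exp\Big(\frac{N^{2}}{4\kappa}\sum_{l\geq1}\frac{c_{l}a_{l}}{\lambda_{l}}\Big)\leq\prod_{l\geq1}(1-c_{l})^{-(2l+1)/2}.
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that only finitely many $c_{l}$ are non-zero. Let $\xi_{l,j}$ be independent standard normal variables and set
\[
u_{\xi}:=\sum_{l\geq1}\sum_{j}\Big(\frac{c_{l}}{2\kappa\lambda_{l}}\Big)^{1/2}\xi_{l,j}f_{l,j}.
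\]
Since $N^{2}a_{l}=\sum_{j}Y_{N}(f_{l,j})^{2}$ for $l\geq1$, the left side of the claimed inequality equals $\E_{N}\E_{\xi}e^{Y_{N}(u_{\xi})}$. By Tonelli's theorem and the hypothesis, this is at most
\[
\E_{\xi}e^{\kappa\|\nabla u_{\xi}\|^{2}}=\E_{\xi}\exp\Big(\frac{1}{2}\sum_{l,j}c_{l}\xi_{l,j}^{2}\Big)=\prod_{l\geq1}(1-c_{l})^{-(2l+1)/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:moment}}\label{sec:moment}

By Theorem \ref{thm:monotone}, Lemma \ref{lem:gauss} applies with $\kappa=1$. Take $c_{l}=1/\lambda_{l}$ for $l<N$ and $c_{l}=0$ otherwise. We have $-\log(1-c)\leq c+c^{2}$ on $[0,1/2]$, and
\[
\sum_{l=1}^{N-1}\frac{2l+1}{\lambda_{l}}=\sum_{l=1}^{N-1}\Big(\frac{1}{l}+\frac{1}{l+1}\Big)\leq1+2\log N,\qquad\sum_{l\geq1}\frac{2l+1}{\lambda_{l}^{2}}=1.
\]
So the product in the lemma is at most $eN$. By \eqref{eq:tail}, the degrees $l\geq N$ contribute at most $1$ to $N^{2}W_{2}^{2}$. Hence
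\[
\E_{N}\big(e^{\pi N^{2}\wce(\xN;2)^{2}}\big)=\E_{N}\big(e^{N^{2}W_{2}^{2}/4}\big)\leq e^{1/4}\cdot eN\leq4N,
\]
as claimed.\qed

\subsection{Proof of Theorem \ref{thm:main}}

The first inequality follows from Theorem \ref{thm:moment} and Markov's inequality. For the second, apply the first with $R$ replaced by $\big(64/(s-1)\big)^{-1/s}R$, and use Lemma \ref{lem:compare}.\qed

\subsection{The optimal constant and an explicit formulation}\label{sec:optimal}

Dropping $G_{n}(-u)$ in Step 2 costs a factor $2$. This can be recovered by dividing $-u$ into $k$ equal parts.

\begin{prop}\label{prop:sharp}
For all $N\geq1$ and all smooth real $u$, we have $G_{N}(u)\leq\frac{1}{2}\|\nabla u\|^{2}$.
\end{prop}

\begin{proof}
Fix $k\geq1$. Put $\alpha_{0}:=1$ and $\alpha_{1}=\dots=\alpha_{k}:=-1/k$. On $X^{k+1}$ consider the function $h:=\sum_{i}\alpha_{i}u(y_{i})$ and the complex measure
\[
d\nu:=K(y_{0},y_{1})K(y_{1},y_{2})\cdots K(y_{k},y_{0})\,d\sigma^{\otimes(k+1)}.
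\]
Since $K$ is the kernel of a projection, the one-variable marginals of $\nu$ are $n\,d\sigma$ and its two-variable marginals are $|K|^{2}d\sigma^{\otimes2}$. As in Step 2,
\[
G_{n}(u)\leq G_{n}(u)+kG_{n}(-u/k)\leq\Tr\big(T(e^{u})T(e^{-u/k})^{k}\big)-n=\int(e^{h}-1)\,d\nu.
\]
As $\sum\alpha_{i}=0$, we have $\int h\,d\nu=0$ and
\[
h^{2}=-\sum_{i<j}\alpha_{i}\alpha_{j}\big(u(y_{i})-u(y_{j})\big)^{2},\qquad-\sum_{i<j}\alpha_{i}\alpha_{j}=\frac{k+1}{2k}.
\]
Thus \eqref{eq:dirichlet} gives $\frac{1}{2}\int h^{2}d\nu\leq\frac{k+1}{2k}\|\nabla u\|^{2}$.

The remainder $|e^{h}-1-h-h^{2}/2|$ is at most $C_{u,k}\sum_{i=1}^{k}|y_{i-1}-y_{i}|^{3}$. To integrate it against $|\nu|$, bound $|K(y_{k},y_{0})|$ by $n$ and integrate out $y_{k},\dots,y_{1}$ in turn, using
\[
\int_{X}|K(x,y)|\,|x-y|^{p}d\sigma(y)=2^{p}n\int_{0}^{1}\tau^{(n-1)/2}(1-\tau)^{p/2}d\tau=O(n^{-p/2})\qquad(p=0,3).
\]
The result is $O(n^{-1/2})$. Letting $n\to\infty$ in \eqref{eq:monotone}, and then $k\to\infty$, finishes the proof.
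\end{proof}

With $\kappa=1/2$, the computation in Section \ref{sec:moment} gives $\E_{N}\big(e^{2\pi N^{2}\wce(\xN;2)^{2}}\big)\leq e^{3/2}N\leq5N$. Hence, for all $N\geq2$ and $\eta>0$,
\[
\P_{N}\left(\wce(\xN;2)\leq\frac{2}{(8\pi)^{1/2}}\frac{\big((1+\eta)\log N\big)^{1/2}}{N}\right)\geq1-\frac{5}{N^{\eta}}.
\]
This implies the explicit bound stated after \cite[Thm 1.1]{B} for $N\geq1000$ and $\eta>2/\log N$, which has $e$ in place of the numerator $2$ and $(2e\eta\log N)^{2}$ in place of $5$.

\begin{rem}
Let $\epsilon>0$ and $\alpha\in]0,4\pi[$. Lemma \ref{lem:gauss} with $\kappa=1/2$ and $c_{l}=\frac{\alpha}{2\pi}\lambda_{l}^{-1-\epsilon}$ reads
\[
\E_{N}\big(e^{\alpha N^{2}\wce(\xN;2+\epsilon)^{2}}\big)\leq\det\Big(I-\frac{\alpha}{2\pi}\Delta^{-(1+\epsilon)}\Big)^{-1/2},
\]
the determinant being taken over the non-zero eigenvalues. This is \cite[Thm 1.2]{B}, where $\alpha/4\pi$ should read $\alpha/2\pi$. Indeed, $\E_{N}Y_{N}(f_{l,j})^{2}=N(1-b_{N,l})\to\lambda_{l}$, so the derivatives at $\alpha=0$ of the two sides above agree in the limit $N\to\infty$. Taking $\alpha=2\pi$ and using $\sum_{l\geq1}(2l+1)\lambda_{l}^{-1-\epsilon}\leq2\sum_{l\geq1}l^{-1-2\epsilon}\leq2+1/\epsilon$, we also get \cite[Thm 1.3]{B}, in the form
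\[
\P_{N}\big(\wce(\xN;2+\epsilon)>\delta\big)\leq\exp\Big(-2\pi N^{2}\delta^{2}+\frac{1}{2\epsilon}+\frac{3}{2}\Big)\qquad(\delta>0).
\]
\end{rem}

\end{document}
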